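\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PO}{\mathbb{P}\overline{\mathcal{O}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand*\labelenumi{(\theenumi)}

\title{A short proof of commensurator rigidity for the outer\\ automorphism group of a universal Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

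\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the free product of $n$ groups of order two. Guerch proved that $\Out(W_n)$ is its own abstract commensurator when $n\geq 5$. We give a short proof of this theorem. It replaces free factor graphs, arational trees and the study of products of free groups by a count of abelian ranks, a limiting argument and the Baire category theorem. The combinatorial rigidity that it needs is proved directly.
\end{abstract}

\section{Introduction}

The \emph{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the isomorphisms between finite index subgroups of $G$, taken up to restriction to smaller finite index subgroups. Conjugation defines a homomorphism $G\to\Comm(G)$. It is an isomorphism for extended mapping class groups of closed surfaces of genus at least $3$, by Ivanov \cite{Iva}. The same holds for $\Out(F_N)$, by Farb and Handel \cite{FH} for $N\geq4$ and by Horbez and Wade \cite{HW} for $N=3$.

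Let $W_n$ be the universal Coxeter group of rank $n$, the free product of $n$ groups of order two. Our aim is a new proof of the following result.

\begin{theo}[Guerch \cite{Gue1}]\label{main}
Let $n\geq5$. Every isomorphism between finite index subgroups of $\Out(W_n)$ is the restriction of the conjugation by a unique element of $\Out(W_n)$. In particular, $\Out(W_n)\to\Comm(\Out(W_n))$ is an isomorphism.
\end{theo}

The bound on $n$ is sharp, since $\Out(W_4)$ has a noninner automorphism \cite{Gue3}.

To our knowledge, the only earlier proof is that of \cite{Gue1}, which adapts the method of \cite{HW}. It uses the hyperbolicity and the boundary of relative free factor graphs, the stabilizers of arational trees \cite{GH}, and a canonical splitting attached by Guirardel and Horbez to a collection of free splittings. It also requires an analysis of direct products of free groups in $\Out(W_n)$, and rigidity theorems for three successive graphs, starting from \cite{Gue2}. We use none of these, and no result of \cite{Gue1}. Our main external tools are classical facts about very small trees and the JSJ decomposition of a hyperbolic group, which \cite{Gue1} also uses. They are stated in Section~\ref{prelim}.

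We now outline the argument. As in \cite{Gue1}, we follow Ivanov's scheme of making the commensurator act on a rigid graph. We work with the graph $Y_n$ of conjugacy classes of free factors of rank $n-1$. Its rigidity is deduced from \cite{Gue2} in the appendix of \cite{Gue1}. In Section~\ref{graph} we prove it directly, by identifying certain links with a lattice in $\ZZ^{n-2}$.

The stabilizer of an oriented edge of $Y_n$ contains $\ZZ^{n-2}$ and two commuting normal subgroups isomorphic to $W_{n-2}$, each of which is the centralizer of the other (Section~\ref{twists}). Guerch already uses these features, along with a third one that we do not need. The main difficulty is to show that a subgroup $H$ having them virtually fixes a free splitting (Proposition~\ref{freesplitting}). Suppose that it does not, and take a splitting over finite groups whose set of elliptic elements is virtually $H$-invariant and as large as possible. A count of abelian ranks shows that infinite parts of both normal subgroups act trivially on its vertex groups. Degenerating along one of them gives an $\RR$-tree on which the other acts by homeomorphisms, and then a tree fixed by a nontrivial normal subgroup $L$ of $H$. By Baire's theorem, $L$ even fixes a nonsimplicial tree, and so has new periodic conjugacy classes. JSJ theory shows that these are still elliptic in a splitting over finite groups, which contradicts maximality.

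The lemmas on trees in Section~\ref{trees} have precedents. Bi-Lipschitz actions on limiting trees appear in work of Sela \cite{Sel} and Paulin \cite{Pau}. Studying the stabilizer of a tree through its action on directions and on length measures is an idea found in work of Kapovich and Lustig \cite{KL} and of Guirardel and Levitt (see \cite{GH}). Our use of Baire's theorem is a topological analogue of a stationary measure argument of Horbez \cite{Hor2}.

\section{Preliminaries}\label{prelim}

From now on $n\geq5$ and $W=W_n$. We write $\ad_g$ for the conjugation by $g$. A group \emph{virtually} fixes an object if a finite index subgroup does. Two subgroups are \emph{commensurable} if their intersection has finite index in both. The group $\Comm(G)$ acts on the commensurability classes of subgroups of $G$.

\subsection{Free factors and automorphisms of $W_n$}

A \emph{basis} of $W$ is a tuple $(x_1,\dots,x_n)$ of involutions with $W=\langle x_1\rangle*\dots*\langle x_n\rangle$. We write $A*x$ for $A*\langle x\rangle$, and $[A]$ for the conjugacy class of $A$. The words of even length form a characteristic free subgroup $W^+$ of index $2$. We let $C_n$ be the finite index subgroup of $\Out(W)$ which fixes each of the $n$ conjugacy classes of involutions. We use freely the following standard consequences of normal forms and of Kurosh's theorem.

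\begin{itemize}
\item Finite subgroups have order at most $2$. Nontrivial elements have cyclic centralizers, so noncyclic subgroups have trivial centralizers. An infinite virtually cyclic subgroup is cyclic or dihedral, and has virtually cyclic normalizer. Subgroups which are not virtually cyclic are called \emph{nonelementary}.
\item A free factor is generated by part of a basis, whose cardinality is its \emph{rank}. It is malnormal, and it meets any subgroup $V$ in a free factor of $V$.
\item In a nontrivial free product $A*B$, the subgroups $A$ and $gBg^{-1}$ generate only if $g\in AB$. In particular, if a free factor of $W$ equals both $A*x$ and $A*x'$, then $x'=axa^{-1}$ for some $a\in A$.
\end{itemize}

Let $W=A*B$ with $A,B\neq1$. By the last fact, an outer automorphism fixing $[A]$ and $[B]$ has a unique representative preserving $A$ and $B$. So the stabilizer of this free splitting in $\Out(W)$ is
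\begin{equation}\label{stab}
\Stab([A])\cap\Stab([B])=\Aut(A)\times\Aut(B).
\end{equation}

\begin{theo}\label{classical}
Let $m\geq2$.
\begin{enumerate}
\item \textup{\cite[Theorem B]{Muh}} The group $\Aut(W_m)$ is generated by the transpositions of a basis and the automorphisms which replace one $x_j$ by $x_ix_jx_i$ and fix the other basis elements.
\item \textup{\cite{KV,MM}} The group $\Out(W_m)$ is virtually torsion free, of virtual cohomological dimension $m-2$.
\end{enumerate}
\end{theo}

The \emph{abelian rank} of a group is the largest rank of a free abelian subgroup. It is subadditive under extensions. By (2), it is at most $m-2$ for $\Out(W_m)$, hence at most $m-1$ for $\Aut(W_m)$. The latter bound also holds for $m=1$.

\subsection{Splittings over finite groups}

A \emph{splitting} is a minimal action on a simplicial tree, without inversion and without global fixed point. It is \emph{free} if edge stabilizers are trivial. As $W$ is generated by involutions, the quotient graph of a splitting of $W$ is a finite tree. For an action of $W$ on a simplicial or real tree $T$, let $E(T)$ be the set of elliptic elements. By Serre's lemma, a finitely generated subgroup contained in $E(T)$ fixes a point. Put
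$$\EE=\{E(S)\;:\; S \text{ is a splitting of $W$ with finite edge stabilizers}\}.$$

\begin{lem}\label{finite}
\begin{enumerate}
\item Let $S$ be a splitting of $W$ with finite edge stabilizers. Its vertex groups are free factors distinct from $W$, and every infinite subgroup contained in $E(S)$ fixes a unique vertex.
\item Chains in $\EE$ have bounded length. A subset of $W$ which is contained in a member of $\EE$ is contained in a smallest one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since the quotient graph is a tree, $W$ is obtained from a vertex group $V$ by amalgamating one group $V_e$ along each incident edge group $G_e$. Being finite, $G_e$ is a free factor of $V_e$. So $V$ is a free factor of $W$. An infinite subgroup $R\subseteq E(S)$ has an element $g$ of infinite order, which fixes a unique vertex. For each $h\in R$ the group $\langle g,h\rangle$ is elliptic, so $h$ fixes this vertex.

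(2) An element is elliptic if and only if its square is. So $E(S)$ is determined by the free factor system of $W^+$ formed by the nontrivial vertex stabilizers, and chains of free factor systems of $W^+$ have bounded length. It remains to see that $E(S)\cap E(S')\in\EE$ if $S$ and $S'$ have finite edge stabilizers. Blow up each vertex of $S$ into a minimal subtree (possibly a point) for the action of its stabilizer on $S'$, and attach each edge of $S$ at points fixed by its finite stabilizer. The resulting tree has finite edge stabilizers and elliptic set $E(S)\cap E(S')$.
\end{proof}

\begin{theo}[{\cite[Theorem 2.5]{SS}}]\label{ss}
If $k$ distinct one-edge free splittings of $W$ pairwise have common refinements, then they are the one-edge collapses of a free splitting with $k$ orbits of edges.
\end{theo}

\subsection{Very small trees}

A \emph{very small tree} is an $\RR$-tree $T$ with a minimal isometric action of $W$, without global fixed point, in which arc stabilizers are trivial or maximal infinite cyclic and tripod stabilizers are trivial. Arcs are always nondegenerate. Among minimal trees, $T$ is determined by its translation length function $\ell_T$, up to a unique equivariant isometry \cite{CM}. An outer automorphism \emph{fixes} $T$ if it preserves $\ell_T$. An \emph{edge} of $T$ is a maximal open arc without branch points. A \emph{length measure} on $T$ is a family of finite Borel measures on its compact arcs which is compatible with restriction, such as the Lebesgue measure.

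\begin{theo}\label{vs}
Let $T$ be a very small tree.
\begin{enumerate}
\item \textup{\cite[Theorem 1]{Hor1}} A nonzero pointwise limit of length functions of very small trees is again one. Their projective classes form a compact Hausdorff space $\PO$.
\item \textup{\cite{GaL}, \cite[Section 4]{Hor1}} There are finitely many orbits of directions at branch points of $T$.
\item \textup{\cite{Lev}, \cite[Section 4]{Hor1}} If $T$ has no edge, it has dense orbits. Otherwise, collapsing each component of the complement of the edges gives a simplicial very small tree $T^s$. If $T$ is not simplicial, it has an arc disjoint from all edges, and every such arc has trivial stabilizer.
\item \textup{\cite[Corollary 5.4]{Gui1}} If $T$ has dense orbits, it has finitely many ergodic nonatomic $W^+$-invariant length measures up to scaling, and every nonatomic $W^+$-invariant length measure is a sum of such measures.
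\item \textup{(Rips; \cite[Section 9]{BF}, \cite[Section 5]{Gui2})} A finitely generated nonelementary subgroup $V$ of $W$ which fixes no point of $T$ has a splitting over a virtually cyclic (possibly finite) group in which all elements of $V\cap E(T)$ are elliptic.
\end{enumerate}
\end{theo}

Assertion (5) is the relative form of Rips' theorem. It is applied relative to the point stabilizers of the minimal $V$-subtree, which are finitely generated and finite in number up to conjugacy \cite{GaL}.

\subsection{JSJ decompositions and fixed subgroups}

\begin{theo}[{\cite[Sections 5.1 and 9]{GL2}}]\label{jsj}
Let $P$ be a conjugation invariant subset of $W$ contained in no member of $\EE$. There is a minimal simplicial $W$-tree $J$, possibly a point, with the following properties.
\begin{enumerate}
\item Edge groups are infinite and virtually cyclic, $P\subseteq E(J)$, and $J$ is invariant under all automorphisms of $W$ preserving $P$.
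\item Suppose that a nonelementary vertex group $V$ has a splitting over a virtually cyclic group in which the incident edge groups and the elements of $V$ that are powers of elements of $P$ are elliptic. Then $V$ is the fundamental group of a compact hyperbolic $2$-orbifold with geodesic boundary. Its boundary subgroups are exactly the maximal virtually cyclic subgroups of $V$ which contain an incident edge group or an infinite order power of an element of $P$.
\end{enumerate}
\end{theo}

This is the canonical JSJ tree of the hyperbolic group $W$ relative to the cyclic groups generated by the elements of $P$. Assertion (2) says that flexible vertices are quadratically hanging and that every boundary component is used. The fiber is trivial because nonelementary subgroups of $W$ have no nontrivial finite normal subgroup.

Finally, strictly monotone chains of fixed subgroups of sets of automorphisms of a finitely generated free group have bounded length (\cite{MV}, see also \cite[Theorem 1.8]{GL1}). We use this in the following form.

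\begin{theo}\label{mv}
Every set of automorphisms of $W^+$ has a finite subset with the same fixed subgroup.
\end{theo}

\section{Rigidity of the graph of $W_{n-1}$-stars}\label{graph}

The vertices of the graph $Y_n$ are the conjugacy classes of free factors of rank $n-1$. Each decomposition $W=B*y*x$ gives an edge between $[B*y]$ and $[B*x]$. A vertex $[A]$ determines the Bass--Serre tree of $W=A*x$, called a \emph{$W_{n-1}$-star} in \cite{Gue1}. By \eqref{stab} we identify $\Stab([A])$ with $\Aut(A)$, extending automorphisms by $x\mapsto x$.

\begin{theo}\label{rigid}
The natural map $\Out(W)\to\Aut(Y_n)$ is an isomorphism.
\end{theo}

A basis $\bx$ gives a clique of $Y_n$, with vertices $v_i(\bx)=[\langle x_j:j\neq i\rangle]$ for $1\leq i\leq n$.

\begin{lem}\label{cliques}
\begin{enumerate}
\item Let $W=A*x$ and let $B$ be a free factor of $A$. An element $\alpha\in\Aut(A)$ fixes $[B*x]$ if and only if $\alpha(B)=B$.
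\item Every clique of $Y_n$ is contained in the clique of a basis.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The free factors $\alpha(B)*x$ and $B*x$ both contain $x$. If they are conjugate, they are equal by malnormality, and so are their intersections with $A$.

(2) Apply Theorem~\ref{ss} to $k$ pairwise adjacent vertices. Each edge of the resulting tree of groups cuts off a subtree whose group has order $2$. This subtree is a single vertex, as any edge in it would define the same one-edge splitting. The tree of groups is therefore a star, giving $W=C*x_1*\dots*x_k$. Complete $x_1,\dots,x_k$ by a basis of $C$.
\end{proof}

\begin{lem}\label{lattice}
Let $\bx$ be a basis and let $\bx'=(x_1,x_1x_2x_1,x_3,\dots,x_n)$. An automorphism of $Y_n$ which fixes every $v_i(\bx)$ fixes every $v_i(\bx')$.
\end{lem}

\begin{proof}
Put $v_i=v_i(\bx)$. Only $v_1'=v_1(\bx')$ needs attention, since $v_i(\bx')=v_i$ for $i\geq2$. We compute the subgraph $\Lambda$ spanned by the common neighbours of $v_3,\dots,v_n$. Let $r_m$ be the reflection of $\RR$ in $m\in\ZZ$, and let $D=\langle x_1,x_2\rangle$ act on $\RR$ by $x_1=r_0$ and $x_2=r_1$.

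By Lemma~\ref{cliques}(2), each vertex or edge of $\Lambda$ lies in the clique of a basis $\by$ with $v_j(\by)=v_j$ for $j\geq3$. After conjugating $\by$, the automorphism $\bx\mapsto\by$ fixes $x_n$ and preserves $\langle x_1,\dots,x_{n-1}\rangle$. By Lemma~\ref{cliques}(1), it preserves $\langle x_i:i\neq j,n\rangle$ for $3\leq j<n$. Taking intersections, it preserves $D$ and each $D*x_j$. Thus $y_1,y_2$ are reflections in consecutive integers, and $y_j=d_jx_jd_j^{-1}$ with $d_j\in D$ for $j\geq3$. Conversely, every such $\by$ is a basis with $v_j(\by)=v_j$ for $j\geq3$. So the vertices of $\Lambda$ are the classes
$$u=[\langle r,\ d_3x_3d_3^{-1},\dots,d_nx_nd_n^{-1}\rangle],\qquad r\in D\text{ a reflection},\ d_j\in D,$$
and the edges are obtained by keeping the $d_j$ and changing $r=r_m$ to $r_{m\pm1}$.

Define coordinates $(m_3,\dots,m_n)$ by $r_{m_j}=d_j^{-1}rd_j$. They depend only on $u$, because the unique representative of $u$ containing $x_j$ meets $D$ in $\langle r_{m_j}\rangle$. They also determine $u$: after conjugating we have $r\in\{r_0,r_1\}$, according to the common parity of the $m_j$, and then $m_j$ determines $d_j$ up to left multiplication by $r$. As $D$ preserves parity and is transitive on the intervals $[m,m+1]$, we conclude that $\Lambda$ has vertex set
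$$(2\ZZ)^{n-2}\cup(2\ZZ+1)^{n-2},$$
two vertices being adjacent when all their coordinates differ by $\pm1$.

In these coordinates $v_2=0$, $v_1=(1,\dots,1)$ and $v_1'=(-1,\dots,-1)$. A neighbour of $v_2$ with $p$ coordinates equal to $1$ shares exactly $2^p$ neighbours with $v_1$ in $\Lambda$. So $v_1'$ is the only neighbour of $v_2$ in $\Lambda$ that shares just one, and it is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Fix a basis $\bx$. By Lemma~\ref{cliques}(1), an outer automorphism fixing every $v_i(\bx)$ has a representative preserving every $\langle x_i\rangle$, so it is trivial. This proves injectivity.

Let $\theta\in\Aut(Y_n)$. By Lemma~\ref{cliques}(2), after composing with an element of $\Out(W)$ we may assume that $\theta$ fixes every $v_i(\bx)$. The set of bases whose clique is fixed pointwise by $\theta$ is closed under reordering and under the move of Lemma~\ref{lattice}. By Theorem~\ref{classical}(1) it contains all bases, so $\theta$ is the identity.
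\end{proof}

\section{Groups of twists and their centralizers}\label{twists}

The \emph{group of twists} of a vertex $v=[A]$ is the normal subgroup $\Tw(v)=\Inn(A)\cong A$ of $\Stab(v)=\Aut(A)$. It consists of the outer automorphisms having a representative which is the identity on $A$. Clearly $\phi\Tw(v)\phi^{-1}=\Tw(\phi v)$ for $\phi\in\Out(W)$.

\begin{lem}\label{disjoint}
If $v\neq v'$, then $\Tw(v)\cap\Tw(v')$ is finite.
\end{lem}

\begin{proof}
Write $v=[A]$ and $v'=[A']$, and let $S$ be the Bass--Serre tree of $W=A*x$. Let $\phi$ lie in the intersection, and let $\Phi$ be a representative which is the identity on $A'$. Then $\Phi$ acts on $S$, and fixes the unique fixed vertex of each involution of $A'$. Choose an involution $y\in A'$ which is not conjugate to $x$. Since $A'$ is not conjugate into $A$, another involution of $A'$ fixes a different vertex. Hence $\Phi$ fixes an edge at the vertex fixed by $y$. After conjugating the pair $(A,x)$, we get $y\in A$, $\Phi(A)=A$ and $\Phi(x)=x$. As $\phi\in\Tw(v)$, we have $\Phi|_A=\ad_w$ with $w\in A$, and $w$ commutes with $y$. Thus $\phi^2=1$. A torsion subgroup of $\Tw(v)\cong A$ is finite.
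\end{proof}

For adjacent vertices $v,v'$, put $Q(v,v')=\Stab(v)\cap\Stab(v')$ and $K(v,v')=\Tw(v)\cap Q(v,v')$.

\begin{lem}\label{edge}
Let $W=B*y*x$, $A=B*y$, $v=[A]$ and $v'=[B*x]$.
\begin{enumerate}
\item In $\Aut(A)$, we have $K(v,v')=\{\ad_b:b\in B\}$, and $K(v',v)$ is the pointwise stabilizer of $B$. These are commuting normal subgroups of $Q(v,v')$ isomorphic to $W_{n-2}$.
\item If an infinite subgroup $N$ of $K(v,v')$ is normalized by a finite index subgroup of $K(v,v')$, then its centralizer in $\Out(W)$ is $K(v',v)$.
\item The group $Q(v,v')$ contains $\ZZ^{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The description of $K(v,v')$ follows from Lemma~\ref{cliques}(1) and the malnormality of $B$. Its elements are thus represented by the automorphisms which fix $B*y$ pointwise and conjugate $x$ by an element of $B$. By symmetry, those of $K(v',v)$ fix $B*x$ pointwise and conjugate $y$ by an element of $B$. These are all the automorphisms of $A$ fixing $B$ pointwise. The remaining assertions follow.

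(2) Write $N=\{\ad_b:b\in R\}$ with $R\leq B$. Some normal finite index subgroup $B_0$ of $B$ normalizes $R$. As $n\geq5$, the group $B_0$ is nonelementary, so $R$ is not cyclic. Let $\alpha$ centralize $N$. Then $N\subseteq\Tw(v)\cap\Tw(\alpha v)$, so $\alpha\in\Stab(v)=\Aut(A)$ by Lemma~\ref{disjoint}, and $\alpha$ fixes $R$ pointwise. For $b\in B_0$, the element $b^{-1}\alpha(b)$ centralizes $R$, so it is trivial. Repeating this with $(B_0,B)$ in place of $(R,B_0)$ shows that $\alpha$ fixes $B$ pointwise. Now apply (1).

(3) Take a basis with $B=\langle x_1,\dots,x_{n-2}\rangle$, $x_{n-1}=y$ and $x_n=x$. The $n-2$ automorphisms conjugating a single $x_j$, $j\geq3$, by $x_1x_2$ generate a copy of $\ZZ^{n-2}$. It injects into $Q(v,v')$, since it fixes the noncyclic group $\langle x_1,x_2\rangle$ pointwise.
\end{proof}

\section{Commuting subgroups and invariant trees}\label{trees}

For $N\leq\Out(W)$, let $\Per(N)$ be the set of elements of $W$ whose conjugacy class has finite $N$-orbit. It is closed under powers, and invariant under every automorphism whose outer class normalizes $N$.

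\begin{lem}\label{limit}
Let $N$ and $K$ be commuting subgroups of $C_n$, with $N$ infinite. There are a very small tree $T$ with $\Per(N)\subseteq E(T)$ and a finite index subgroup $K_0$ of $K$ such that $[K_0,K_0]$ fixes $T$.
\end{lem}

\begin{proof}
Fix a basis. An element of $C_n$ has two representatives fixing $x_1$, and they differ by $\ad_{x_1}$. Exactly one of them induces the identity on the dihedral quotient $W/\langle\!\langle x_3,\dots,x_n\rangle\!\rangle$, whose only automorphisms fixing $x_1$ are the identity and $\ad_{x_1}$. These preferred representatives form a group. We may therefore view $N$ and $K$ as commuting subgroups of $\Aut(W)$ which fix $x_1$.

Choose pairwise distinct $\Psi_k\in N$, and put $\lambda_k=\max_i|\Psi_k(x_i)|$, where $|\cdot|$ is the word length. Then $\lambda_k\to\infty$. Let $X$ be an ultralimit of the copies of $W$ based at $1$, with the word metric divided by $\lambda_k$. It is an $\RR$-tree because the Cayley graph of $W$ is a tree. Since $K$ commutes with the $\Psi_k$, the formulas
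$$g\cdot(z_k)=(\Psi_k(g)z_k),\qquad \Phi\cdot(z_k)=(\Phi(z_k))\qquad(g\in W,\ \Phi\in K)$$
define an action of $W\rtimes K$ on $X$. Here $W$ acts by isometries and $K$ by bi-Lipschitz homeomorphisms. As $|z^{-1}x_1z|\geq2|z|-1$, the only fixed point of $x_1$ is the base point, and some $x_i$ moves this point by $1$. So $W$ has no global fixed point. Its smallest invariant subtree $T$ is preserved by $K$.

Let $\ell$ be the length function of the Cayley tree. Then $\ell_T$ is the ultralimit of the functions $(\ell\circ\Psi_k)/\lambda_k$. Hence $T$ is very small by Theorem~\ref{vs}(1), and $\ell_T$ vanishes on $\Per(N)$.

If $T$ has an edge, then $K$ permutes the edges. So it fixes the tree $T^s$ with all edges given length $1$, and we use this tree instead of $T$. Otherwise $T$ has dense orbits, and $K$ permutes the finitely many rays of ergodic measures of Theorem~\ref{vs}(4). Let $K_0$ be the kernel of this permutation action. Then $[K_0,K_0]$ preserves each ergodic measure, hence the Lebesgue measure. So it acts by isometries, and fixes $T$.
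\end{proof}

\begin{lem}\label{baire}
Suppose that $H\leq\Out(W)$ preserves a nonempty closed subset $Z$ of $\PO$ consisting of simplicial trees. Then $H$ virtually fixes a splitting whose edge stabilizers are trivial or infinite cyclic.
\end{lem}

\begin{proof}
By compactness we may assume that $Z$ is a minimal nonempty closed invariant set. If edge lengths are ignored, there are only countably many simplicial very small trees, since each is described by a finite graph of finitely generated subgroups of $W$. Letting its edge lengths vary and possibly vanish, each of them spans a compact simplex of projective length functions. By Baire's theorem, one of these simplices contains a nonempty open subset $U$ of $Z$. The $H$-translates of $U$ cover $Z$ by minimality, and finitely many suffice by compactness. So $Z$ contains only finitely many trees up to changing edge lengths, and $H$ permutes them. Subdividing one of them to remove inversions gives the required splitting.
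\end{proof}

\begin{lem}\label{periodic}
If $L\leq\Out(W)$ fixes a nonsimplicial very small tree $T$, then $\Per(L)$ contains a nonelementary subgroup which is not contained in $E(T)$.
\end{lem}

\begin{proof}
The preimage $\widetilde L$ of $L$ in $\Aut(W)$ acts on $T$ by isometries, with $\Phi(gp)=\Phi(g)\Phi(p)$ and with $\ad_g$ acting as $g$. By Theorem~\ref{vs}(3) there is an arc $I_0$ disjoint from all edges. Branch points are dense in $I_0$, so we may assume that it starts at one. Let $M\leq\widetilde L$ be the stabilizer of this point and of the initial direction of $I_0$. By Theorem~\ref{vs}(2), the image of $M$ has finite index in $L$. So the fixed subgroup $R$ of $M$ in $W^+$ is contained in $\Per(L)$. By Theorem~\ref{mv}, $R$ is the fixed subgroup of a finite subset $M_0$ of $M$. The elements of $M_0$ fix pointwise a common initial arc $I$ of $I_0$.

Orient $I$ and let $\varepsilon>0$. By Theorem~\ref{vs}(2), there are interior branch points $p,q$ of $I$ with $0<d(p,q)<\varepsilon$, and an element $g\in W^+$ sending the forward direction at $p$ to the forward direction at $q$. Then $\ell_T(g)=d(p,q)$, and $g$ maps some subarc $I'$ of $I$ into $I$. For $\Phi\in M_0$ and $z\in I'$ we have
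$$gz=\Phi(gz)=\Phi(g)z.$$
Since $I'$ has trivial stabilizer, $\Phi(g)=g$. So $g\in R$. The free group $R$ thus has elements of arbitrarily small positive translation length, and in particular is not cyclic.
\end{proof}

\section{Algebraic characterization of the twists of an edge}\label{algebraic}

Let $H$ be a torsion free subgroup of $C_n$, with normal subgroups $K_1$ and $K_2$. We say that $(H,K_1,K_2)$ has \emph{property $(P)$} if the following hold.
\begin{enumerate}
\item[$(P_1)$] The groups $K_1$ and $K_2$ are finitely generated nonabelian free groups, and they commute.
\item[$(P_2)$] If a nontrivial subgroup of $K_i$ is normalized by a finite index subgroup of $K_i$, then its centralizer in $\Out(W)$ is commensurable with $K_{3-i}$.
\item[$(P_3)$] The group $H$ contains $\ZZ^{n-2}$.
\end{enumerate}
This is a variant of property $(P_{W_{n-2}})$ of \cite{Gue1}, without the condition on products of $n-3$ free groups. It persists when the three groups are intersected with a finite index subgroup of $H$. Note that the centralizers in $(P_2)$ contain no $\ZZ^2$. Throughout this section, $(H,K_1,K_2)$ has property $(P)$.

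\subsection{Normal subgroups and their periodic classes}

\begin{lem}\label{normal}
\begin{enumerate}
\item A nontrivial normal subgroup $N$ of $H$ meets $K_1$ or $K_2$ nontrivially. If $N$ contains $\ZZ^2$, it meets both nontrivially.
\item The group $H$ does not virtually fix a splitting having an infinite cyclic edge stabilizer.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $N\cap K_i=1$, then $N$ centralizes $K_i$. By $(P_2)$, the free group $N\cap K_{3-i}$ then has finite index in the infinite group $N$.

(2) Otherwise, after collapsing edges, $H$ virtually fixes a splitting $W=V_1*_{\langle c\rangle}V_2$ with $c$ of infinite order. If $V_2$ were cyclic, all involutions would be conjugate into $V_1$, and so would die in the nontrivial quotient $V_2/\langle c\rangle$ of $W$. This is absurd, so $V_2$, and likewise $V_1$, has trivial centralizer. The automorphism equal to the identity on $V_1$ and to $\ad_c$ on $V_2$ therefore defines an element $\tau$ of infinite order in $\Out(W)$. The elements of a finite index subgroup of $H$ have representatives preserving $V_1$ and $V_2$ and fixing $c$, so they commute with $\tau$. By $(P_2)$, a nontrivial power of $\tau$ lies in $K_2$. It centralizes a finite index subgroup of $K_2$, contradicting $(P_1)$.
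\end{proof}

\begin{lem}\label{nofill}
Let $N$ be a nontrivial normal subgroup of $H$ such that $\Per(N)$ contains a nonelementary subgroup. Then $\Per(N)$ is contained in a member of $\EE$.
\end{lem}

\begin{proof}
Suppose not, and let $J$ be the $H$-invariant tree given by Theorem~\ref{jsj} for $P=\Per(N)$. By Lemma~\ref{normal}(2), its edge groups are infinite dihedral. They are contained in $P$, since $H$ permutes their finitely many conjugacy classes and $\Out(W_2)$ is finite.

Lemma~\ref{limit}, with $K$ trivial, gives a very small tree $T$ with $P\subseteq E(T)$. Each edge group of $J$ fixes a point of $T$, which is unique because involutions fix no arc. If all vertex groups of $J$ were elliptic in $T$, they would therefore fix the same point, and so would $W$. So some vertex group $V$ is not elliptic in $T$. It is finitely generated because the edge groups are. It is nonelementary, as otherwise it would contain an edge group with finite index.

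By Theorems~\ref{vs}(5) and~\ref{jsj}(2), $V$ acts faithfully, properly and cocompactly on a convex subset $\Sigma$ of $\mathbb{H}^2$ bounded by disjoint geodesics. The stabilizers of these geodesics are the maximal virtually cyclic subgroups of $V$ containing an infinite order element of $P$. A nonelementary subgroup of $V$ has two elements with crossing axes, so
\begin{equation}\label{noP}
\text{$P\cap V$ contains no nonelementary subgroup.}
\end{equation}
In view of our hypothesis, $V\neq W$. So $J$ has an edge, and some boundary subgroup $D$ of $V$ contains an involution $r$.

The involution $r$ preserves a boundary geodesic and each of its sides, so it is a reflection in a perpendicular geodesic. Its fixed set in $\Sigma$ is a compact segment, because its finite centralizer acts cocompactly on this set. Hence $r$ preserves exactly two boundary geodesics, those through the ends of the segment. In other words, $r$ lies in exactly two boundary subgroups $D$ and $D'$.

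There are finitely many conjugacy classes of pairs formed by a vertex group of $J$ and an involution in it. So the automorphisms which preserve $V$, fix $r$ and have their outer class in $H$ represent a finite index subgroup of $H$. They preserve $P$, hence the pair $\{D,D'\}$. Each of $D,D'$ has only two automorphisms fixing $r$, so a further finite index subgroup fixes $\langle D,D'\rangle$ pointwise. This nonelementary group is therefore contained in $P\cap V$, contradicting \eqref{noP}.
\end{proof}

\subsection{An invariant free splitting}

\begin{prop}\label{freesplitting}
The group $H$ virtually fixes a one-edge free splitting.
\end{prop}

\begin{proof}
Suppose not. The set of torsion elements of $W$ is an $H$-invariant member of $\EE$. By Lemma~\ref{finite}(2), we may choose $E=E(S)$ maximal among the members of $\EE$ virtually fixed by $H$. Collapsing edges without changing $E$, we arrange that each edge group of $S$ is properly contained in both adjacent vertex groups. Let $e\geq1$ be the number of edges of the quotient tree, and let $A_0,\dots,A_e$ be its vertex groups.

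By Lemma~\ref{finite}(1), each $A_i$ is a free factor, of rank $a_i\geq1$. Moreover, the conjugates of the infinite $A_i$ are the maximal infinite subgroups contained in $E$. After passing to a finite index subgroup, $H$ therefore fixes $E$ and every $[A_i]$. Put
$$N=\ker\Big(H\to\prod_i\Out(A_i)\Big),$$
so that $E\subseteq\Per(N)$.

\medskip
\noindent\textbf{Claim.} The group $N$ contains $\ZZ^2$.
\medskip

Let $k$ be the number of infinite $A_i$. If $k=0$, then $N=H$ and we are done. Otherwise, let $t$ be the number of edges of the quotient with nontrivial group. These edges form a forest on the $k$ vertices with infinite group, so $t\leq k-1$. Counting conjugacy classes of involutions gives $\sum_ia_i=n+t$. Thus $\prod_i\Out(A_i)$ has abelian rank at most
$$\sum_{a_i\geq2}(a_i-2)=n+t-(e+1)-k\leq n-2-e.$$
By $(P_3)$, $N$ contains $\ZZ^e$. It remains to exclude $e=1$. In that case $S$ is not free, by \eqref{stab} and our assumption, so $W=A_0*_{\langle r\rangle}A_1$ for an involution $r$. An element of $N$ has a representative equal to the identity on $A_0$ and to some $\ad_w$ on $A_1$. Then $w$ centralizes $r$, so this representative has order at most $2$. This is impossible since $N$ contains $\ZZ$, and the claim is proved.

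\medskip
By Lemma~\ref{normal}(1), both $N\cap K_1$ and $N\cap K_2$ are infinite. Apply Lemma~\ref{limit} to $N\cap K_2$ and $K_1$. We get a finite index subgroup $K_0$ of $K_1$ such that $[K_0,K_0]$ fixes a very small tree in which $E$ is elliptic. As $K_1$ is finitely generated, we may take $K_0$ characteristic in $K_1$. Then
$$L=N\cap[K_0,K_0]$$
is normal in $H$. It is nontrivial, being the intersection of two nontrivial normal subgroups of the free group $K_1$.

Let $Z\subseteq\PO$ be the set of classes of trees $T$ which are fixed by $L$ and satisfy $E\subseteq E(T)$. It is nonempty, closed and $H$-invariant. By our assumption and Lemma~\ref{normal}(2), the conclusion of Lemma~\ref{baire} fails. So $Z$ contains a nonsimplicial tree. By Lemma~\ref{periodic}, the set $\Per(L)$ contains a nonelementary subgroup and is strictly larger than $E$. By Lemmas~\ref{nofill} and~\ref{finite}(2), there is a smallest member of $\EE$ containing $\Per(L)$. It is $H$-invariant, contradicting the maximality of $E$.
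\end{proof}

\subsection{An invariant edge}

\begin{prop}\label{recognition}
There are adjacent vertices $u,u'$ of $Y_n$ such that $K_1$ is commensurable with $K(u,u')$ and $K_2$ is commensurable with $K(u',u)$.
\end{prop}

\begin{proof}
By Proposition~\ref{freesplitting} and \eqref{stab}, we may assume that $H\leq\Aut(A)\times\Aut(C)$, where $W=A*C$ and the ranks satisfy $a\geq c\geq1$. In particular $a\geq3$.

Suppose that $c\geq2$. Then $\Aut(A)\times\Out(C)$ has abelian rank at most $n-3$, so $H\cap\Inn(C)$ is a nontrivial normal subgroup of $H$. By Lemma~\ref{normal}(1), some $K_i\cap\Inn(C)$ is nontrivial. It is centralized by $\Aut(A)$. But $\Aut(A)$ contains $\ZZ^2$, generated in a basis of $A$ by $\ad_{x_1x_2}$ and the conjugation of $x_3$ alone by $x_1x_2$. This contradicts $(P_2)$.

Hence $W=A*x$ and $H\leq\Aut(A)$. Put $u=[A]$. As $\Out(A)$ has abelian rank at most $n-3$, the normal subgroup $H\cap\Tw(u)$ is nontrivial. The statement to be proved is symmetric in $K_1$ and $K_2$, so by Lemma~\ref{normal}(1) we may assume that $N=K_1\cap\Tw(u)$ is nontrivial. Write $N=\{\ad_g:g\in R\}$, where $R$ is an infinite $H$-invariant subgroup of $A$.

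Since $K_2$ centralizes $N$, it fixes the nonelementary group $R*x$ pointwise. By Lemma~\ref{nofill} applied to $K_2$ and Lemma~\ref{finite}(1), $R*x$ lies in a free factor $V\neq W$. As $x\in V$, we have $V\cap A\neq A$. So the smallest free factor $B$ of $A$ containing $R$ is distinct from $A$, and it is $H$-invariant. Extend a basis of $B$ to a basis of $A$. If two or more elements were added, conjugating them separately by an infinite order element of $B$ would give a $\ZZ^2$ centralizing $N$. So $B$ has rank $n-2$. The vertex $u'=[B*x]$ is then adjacent to $u$, and $H\leq Q(u,u')$.

Now $N\leq K(u,u')$ is centralized by $K(u',u)$. By $(P_2)$, the group $M=K_2\cap K(u',u)$ has finite index in $K(u',u)$. It is thus a nontrivial finitely generated normal subgroup of the free group $K_2$, so it has finite index in $K_2$ as well. Finally, the centralizer of $M$ is commensurable with $K_1$ by $(P_2)$, and equal to $K(u,u')$ by Lemma~\ref{edge}(2).
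\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\colon\Gamma\to\Gamma'$ be an isomorphism between finite index subgroups of $\Out(W)$. Choose a torsion free finite index subgroup $\Gamma_0$ of $\Gamma$ such that $\Gamma_0$ and $f(\Gamma_0)$ lie in $C_n$. Let $(v,v')$ be an oriented edge of $Y_n$. By Lemma~\ref{edge}, the intersections of $Q(v,v')$, $K(v,v')$ and $K(v',v)$ with $\Gamma_0$ form a triple with property $(P)$. So do their images under $f$, because centralizers can be computed in a finite index subgroup up to commensurability. By Proposition~\ref{recognition}, there is an oriented edge $(u,u')$ such that $f$ sends the commensurability classes of $K(v,v')$ and $K(v',v)$ to those of $K(u,u')$ and $K(u',u)$. It is unique by Lemma~\ref{disjoint}.

We claim that $u$ depends only on $v$. Write $v=[A]$, with $A=\langle x_1,\dots,x_{n-1}\rangle$ for some basis. The neighbours of $v$ are the classes $[B*x_n]$, where $B$ runs over the $\Aut(A)$-orbit of $B_0=\langle x_1,\dots,x_{n-2}\rangle$. If two such factors $B$ have infinite intersection, so do the corresponding groups $K(v,v')$, by Lemma~\ref{edge}(1). They then give the same $u$, by Lemma~\ref{disjoint}. For each generator $s$ of $\Aut(A)$ in Theorem~\ref{classical}(1), the group $B_0\cap s(B_0)$ contains $n-3\geq2$ basis elements, so it is infinite. Consecutive terms of any sequence $B_0,\ s_1(B_0),\ s_1s_2(B_0),\dots$ therefore have infinite intersection, which proves the claim.

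Set $f_*(v)=u$. Then $f_*(v')=u'$, so $f_*$ sends edges to edges. It depends only on the class of $f$ in $\Comm(\Out(W))$. By uniqueness, $f\mapsto f_*$ respects composition, and $(\ad_\gamma)_*$ is the action of $\gamma$ for every $\gamma\in\Out(W)$. In particular $f_*$ is an automorphism of $Y_n$. By Theorem~\ref{rigid}, it is the action of a unique $\phi\in\Out(W)$.

For $\gamma\in\Gamma$ we have $f\circ\ad_\gamma=\ad_{f(\gamma)}\circ f$, so $\phi\gamma$ and $f(\gamma)\phi$ act in the same way on $Y_n$. As the action is faithful, $f(\gamma)=\phi\gamma\phi^{-1}$. Any element with this property acts on $Y_n$ as $f_*$, so it equals $\phi$.
\end{proof}

\end{document}
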